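\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{alg}{Algorithm}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}{\mathbb I}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}

\begin{document}
\title{The Minimax Regret of Regularized Online Allocation Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In regularized online allocation, a decision maker serves $T$ requests from $m$ resources with hard budgets, and earns separable rewards plus a concave function of total consumption. We determine the minimax regret of this problem up to universal constants, jointly in the horizon, the number of resources, the scarcity of the resources, and the scales of the rewards and the regularizer. The rate is the same for a known distribution, an unknown distribution, and random order, and max-min fairness is a worst-case regularizer. Without a regularizer, the regret for rewards in $[0,1]$ is $O(\sqrt{mT})$ however small the budgets are. The rate is attained by a dual algorithm that prices unspent quota with a barrier and does not need to know the horizon. We also characterize the regularizers for which vanishing regret is compatible with a finite competitive ratio under adversarial input.
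\end{abstract}

\section{Introduction}

The resources in an online allocation problem are often scarce. An advertiser may be able to afford one impression in a thousand, and a single job may take a large share of a server. In such applications the dependence of a guarantee on the budgets matters as much as its dependence on the horizon.

Balseiro, Lu and Mirrokni~\cite{BLM} introduced the \emph{regularized online allocation problem}, in which a concave regularizer on total consumption expresses goals such as fairness or load balancing. Their main theorem gives regret $O(\sqrt T)$ for i.i.d.\ requests. The exponent is optimal, but the constant grows quickly with the \emph{scarcity} $\alpha$, the largest ratio between the consumption of one action and the per-period budget. Let rewards be at most $\bar f$, and let the regularizer be $\lambda$-Lipschitz in relative consumption. Their bound is then at least $\frac12\alpha(\bar f+\lambda\alpha)\sqrt T$, for every step-size and reference function.

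The goal of this paper is to find the best possible bound. Define
\begin{equation}\label{eq:rate}
\cR_T=\bar f\min\Big\{T,\sqrt{T\psi(\alpha)}\Big\}+\lambda\min\Big\{T,\sqrt{T\alpha\,\psi(\kappa)}\Big\},
\end{equation}
where
\[
\psi(x)=x\log(1+m/x),\qquad \kappa=\max\{1,\bar f/\lambda\},
\]
and the second term is zero if $\lambda=0$. The function $\psi$ is increasing and concave, and $\log 2\le\psi\le m$ on $[1,\infty)$.

\subsection{Main Contributions}

\begin{enumerate}
\item We give a dual algorithm with regret $O(\cR_T)$ for i.i.d.\ and random-order input (Theorem~\ref{thm:upper}). It does not use $T$ and keeps every prefix of the input within its proportional budget. A variant needs neither $\bar f$ nor $\alpha$ (Corollary~\ref{cor:free}).

\item We prove that every algorithm has regret $\Omega(\cR_T)$ whenever $m\ge3$, $\alpha\ge2$ and $T\ge2$ (Theorem~\ref{thm:lower}). This holds for max-min fairness and a known distribution. The constants in both bounds are universal.

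\item Under adversarial input, the algorithm retains the general competitive guarantee of~\cite{BLM} (Theorem~\ref{thm:adv}). Moreover, its competitive ratio is finite for every regularizer for which some algorithm with vanishing regret has a finite ratio (Theorem~\ref{thm:dichotomy}). Max-min fairness is not such a regularizer, which confirms a conjecture of~\cite{BLM} for unrestricted requests.
\end{enumerate}

\subsection{Related Work}

Table~\ref{tab:lit} places the rate among earlier guarantees.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
\bf Papers&\bf Objective&\bf Budgets&\bf Regret bound\\\midrule
\cite{KRTV,GM,AD}&Separable&Hard&$O\big(\bar f\sqrt{T\alpha\log(1+m)}\big)$\\
\cite{AD}&Concave&Soft&$O(\sqrt T)$, problem-dependent constant\\
\cite{BLM}&Regularized&Hard&No smaller than $\frac12\alpha(\bar f+\lambda\alpha)\sqrt T$\\
\cite{MCTX}&Regularized&Hard&$O(\log T)$ under growth and non-degeneracy\\
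This paper&Regularized&Hard&$\Theta(\cR_T)$\\\bottomrule
\end{tabular}
\caption{Guarantees for stochastic input, in the notation of this paper.}\label{tab:lit}
\end{table}

\textbf{Stochastic Input.} For online packing, the algorithms of \cite{KRTV,GM,AD} lose a fraction $O(\sqrt{\log(1+m)/B})$ of the optimum, where $B=T/\alpha$. The earlier work \cite{DJSW} is within a logarithm of this and also covers max-min objectives. The loss is tight as a function of $B$ and $m$ \cite{AWY,DJSW}. It gives the first row of Table~\ref{tab:lit}, which to our knowledge was the best additive bound in these parameters. We replace $\log(1+m)$ by $\log(1+m/\alpha)$, an improvement that is unbounded as resources become scarce. The multiplicative guarantees can still be stronger when the optimum is much smaller than $T\bar f$.

The dual framework we use comes from \cite{AD,BLM23,BLM}, and the lower bound $\Omega(\sqrt T)$ for one resource is in \cite{AG}. Faster rates in $T$ are possible under assumptions on the distribution; see \cite{MCTX} for regularized problems and \cite{LZ,Zhang} for recent results on separable ones. Those bounds have distribution-dependent constants and do not address the minimax question.

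\textbf{Adversarial Input.} Simultaneous stochastic and adversarial guarantees are studied in \cite{MOZ,BLM23,BLM}, and for more general constraints in \cite{CSCM}. For regularized problems, \cite{BLM} gives sufficient conditions for a finite ratio. Ours is necessary and sufficient when requests are only required to be bounded.

\textbf{Techniques.} Our update is a form of dual averaging \cite{Nesterov}. Prices given by a barrier or congestion function of the current inventory appear in stochastic bin packing \cite{GR} and closed queueing networks \cite{KQ}. Logarithmic barriers and sums of reference functions are familiar from bandit problems \cite{FLLST,BCL}, and a rate of the form $\sqrt{T\psi(\alpha)}$ also governs learning with feedback graphs \cite{EECC}. Our lower bound builds on the hypercube of resources of \cite{AWY,DJSW} and on the rare marginal type of \cite{AG}.

\section{Problem Formulation and Examples}

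We use the model of \cite{BLM}. Resource $j\in[m]$ has budget $T\rho_j>0$. We measure it in units of $\rho_j$, so that the budget vector is $T\one$. In period $t$ a request $\gamma_t=(f_t,b_t,\cX_t)$ is revealed, and the decision maker chooses $x_t\in\cX_t$ irrevocably. Every request has a void action $0$ that consumes nothing.

\begin{ass}\label{ass:req}
Every request satisfies $0\le f(x)\le\bar f$ and $0\le b(x)\le\alpha\one$ for all $x\in\cX$, where $\alpha\ge1$.
\end{ass}

\begin{ass}\label{ass:reg}
The regularizer $r:[0,1]^m\to\RR$ is concave, and $|r(a)-r(a')|\le\lambda\|a-a'\|_\infty$ for all $a,a'$.
\end{ass}

No convexity is required of $f$, $b$ or $\cX$. As in \cite{BLM}, we assume that $f(x)-\mu^\top b(x)$ attains its maximum over $\cX$ for each $\mu$. An algorithm $A$ must satisfy $\sum_tb_t(x_t)\le T\one$, and it earns
\[
R(A)=\sum_{t=1}^Tf_t(x_t)+T\,r\Big(\frac1T\sum_{t=1}^Tb_t(x_t)\Big).
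\]
Let $\OPT$ be the largest value of this objective over feasible allocations in hindsight. The \emph{regret} is $\EE[\OPT-R(A)]$. In the \emph{i.i.d.\ model} the requests are drawn independently from one distribution. In the \emph{random-order model} an arbitrary list of $T$ requests is permuted uniformly.

\begin{example}[No Regularizer]\label{ex:none}
Here $r=0$ and $\lambda=0$. This includes online packing linear programs.
\end{example}

\begin{example}[Max-min Fairness]\label{ex:maxmin}
Here $r(a)=\lambda\min_ja_j$.
\end{example}

The load-balancing and target-consumption regularizers of \cite{BLM} also satisfy Assumption~\ref{ass:reg}.

\section{The Dual Problem}\label{sec:dual}

The dual function of a request $\gamma=(f,b,\cX)$ is
\[
D(\mu|\gamma)=\max_{x\in\cX}\{f(x)-\mu^\top b(x)\}+\max_{a\in[0,1]^m}\{r(a)+\mu^\top a\},\qquad\mu\in\RR^m.
\]
We need weak duality against solutions that leave a prescribed slack. For a finitely supported distribution $P$, let
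\[
\mathcal K(P)=\sum_{\gamma=(f,b,\cX)}P(\gamma)\,\mathrm{conv}\{(f(x),b(x)):x\in\cX\}
\]
be the set of expected rewards and consumptions of randomized policies. For $\zeta\in[0,1]^m$, define
\[
V(\zeta|P)=\sup\big\{u+r(c+\zeta):(u,c)\in\mathcal K(P),\ c+\zeta\le\one\big\}-\lambda\|\zeta\|_\infty .
\]
Thus $V(0|P)$ is the usual fluid value per period.

\begin{lem}\label{lem:dual}
The following hold.
\begin{enumerate}
\item[(i)] $V(\zeta|P)$ is concave in $\zeta$ and concave in $P$, and $V(\one|P)\ge V(0|P)-\bar f-2\lambda$.
\item[(ii)] If $\|p\|_1\le\lambda$, then $\EE_{\gamma\sim P}D(\theta-p|\gamma)\ge V(\zeta|P)+\theta^\top\zeta$ for every $\theta$.
\item[(iii)] If $P$ is the empirical distribution of the input, then $\OPT\le TV(0|P)$.
\end{enumerate}
\end{lem}

\section{Algorithm}\label{sec:alg}

Rescale the objective so that $\max\{\bar f,\lambda\}=1$. The algorithm keeps a stock $y_t\in\RR^m_+$ of unspent quota. In each period it deposits a target consumption $a_t$, sets prices from the stock, and withdraws what it consumes. Its parameters are
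\begin{gather*}
w_1=1/\alpha,\qquad w_2=\lambda,\qquad t_1=\lceil32\psi(\alpha)\rceil,\qquad t_2=\lceil32\alpha\psi(1/\lambda)\rceil,\\
\tau_{i,t}=4\alpha\min\{t/t_i,\sqrt{t/t_i}\}\qquad(i=1,2).
\end{gather*}
We have $t_1\le t_2$, because $\psi(\alpha)\le\alpha\psi(1)$. If $\lambda=0$, set $t_2=\infty$ and omit all terms with index $i=2$. Define
\[
H_i(\vartheta)=\int_0^\vartheta\log(1+w_i/u)\,du,\qquad \cH_t(\theta)=\sum_{i=1}^2\sum_{j=1}^m\tau_{i,t}H_i(\theta_j),
\]
and the convex potentials, differentiable for $z>0$,
\[
\Phi_t(z)=\max_{\theta\ge0}\{\cH_t(\theta)-\theta^\top z\},\qquad
\Lambda_t(z)=\lambda\tau_{2,t}\log\Big(\frac1m\sum_{j=1}^m\exp(z_j/\tau_{2,t})\Big).
\]
The maximizer in $\Phi_t(z)$ is $\theta=-\nabla\Phi_t(z)$. Its coordinates are the unique positive solutions of
\begin{equation}\label{eq:price}
z_j=\sum_{i=1}^2\tau_{i,t}\log(1+w_i/\theta_j).
\end{equation}

\begin{alg}[Barrier Pricing]\label{alg:main}
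Start from $y_0=0$. For $t=1,2,\dots$, with ties broken by a fixed rule:
\begin{enumerate}
\item \emph{Deposit.} If $t\le t_2$, let $a_t=\one$. Otherwise choose
\[
a_t\in\arg\max_{a\in[0,1]^m}\{r(a)-\Phi_t(y_{t-1}+a)-\Lambda_t(y_{t-1}+a)\}.
\]
Set $z_t=y_{t-1}+a_t$.
\item \emph{Price.} Let $\theta_t=-\nabla\Phi_t(z_t)$. Let $p_t=0$ if $t\le t_2$, and $p_t=\nabla\Lambda_t(z_t)$ otherwise. Set $\mu_t=\theta_t-p_t$.
\item \emph{Decide.} Receive $\gamma_t$. If $t\le t_1$, let $x_t=0$. Otherwise choose
\[
x_t\in\arg\max_{x\in\cX_t}\{f_t(x)-\mu_t^\top b_t(x)\}.
\]
\item \emph{Withdraw.} Set $y_t=z_t-b_t(x_t)$.
\end{enumerate}
\end{alg}

From now on, $b_t$ abbreviates $b_t(x_t)$. The price $\theta_t$ protects the budgets. It behaves like a logarithmic barrier when the stock is low and decays exponentially when the stock is high. The subsidy $p_t\ge0$, with $\|p_t\|_1\le\lambda$, pushes consumption toward the targets. For $t>t_2$, first-order optimality in the deposit step gives
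\begin{equation}\label{eq:target}
a_t\in\arg\max_{a\in[0,1]^m}\{r(a)+\mu_t^\top a\}.
\end{equation}

The chosen action is at least as good as the void one, so
\begin{equation}\label{eq:key}
\theta_t^\top b_t\le1+p_t^\top b_t .
\end{equation}
An action that is large on an expensive resource is therefore never taken. The two terms of \eqref{eq:price} are matched to the two terms on the right of \eqref{eq:key}. This yields the next lemma, in which $\delta_{i,t}=\frac14\min\{1,\sqrt{t_i/t}\}$.

\begin{lem}\label{lem:step}
For every input and every $t\ge1$, we have $y_t>0$ and
\[
\Phi_t(y_t)\le\Phi_t(z_t)+\theta_t^\top b_t+3\big(\delta_{1,t}+\delta_{2,t}\,p_t^\top b_t\big).
\]
In particular, $\sum_{s\le t}b_s\le\sum_{s\le t}a_s\le t\one$.
\end{lem}

\subsection{Application to the Examples}

\paragraph{Example~\ref{ex:none} (No Regularizer).} We have $a_t=\one$ and $p_t=0$, and the price has the closed form
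\[
\mu_{t,j}=\frac{1/\alpha}{\exp(z_{t,j}/\tau_{1,t})-1}.
\]

\paragraph{Example~\ref{ex:maxmin} (Max-min Fairness).} For $t>t_2$ we have $\|p_t\|_1=\lambda$, so $r(a)+\mu_t^\top a\le\theta_t^\top a$, with equality at $a=\one$. Hence $a_t=\one$ solves the deposit step. The update consists of $m$ scalar equations \eqref{eq:price} and one softmax.

\section{Theoretical Results}\label{sec:results}

\subsection{Stochastic Input Models}

\begin{thm}\label{thm:upper}
There is a universal constant $C$ such that, under Assumptions~\ref{ass:req} and~\ref{ass:reg} and for every $T\ge1$, Algorithm~\ref{alg:main} has regret at most $C\cR_T$ in both the i.i.d.\ and the random-order model.
\end{thm}

\begin{cor}\label{cor:free}
The same guarantee, with a larger universal constant, is attained by an algorithm that knows none of $T$, $\bar f$ and $\alpha$.
\end{cor}

\begin{thm}\label{thm:lower}
There is a universal constant $c>0$ with the following property. Let $m\ge3$, $\alpha\ge2$, $T\ge2$, $\bar f,\lambda\ge0$, and $r(a)=\lambda\min_ja_j$. There is a distribution on requests satisfying Assumption~\ref{ass:req} under which every randomized algorithm has regret at least $c\cR_T$, even if it knows the distribution.
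\end{thm}

An i.i.d.\ input is a mixture of random-order inputs. So, in the range of Theorem~\ref{thm:lower}, the minimax regret is $\Theta(\cR_T)$ for known distributions, unknown distributions and random order alike. We make three comments.

First, $\cR_T=O\big((\bar f+\lambda)\sqrt{T\alpha\log(1+m)}\big)$. Theorem~1 of \cite{BLM} bounds the regret by $C_1+C_2\eta T+C_3/\eta$. In our units, $C_1\ge\alpha(\bar f+\lambda\alpha)$ and $C_2\ge\alpha^2/(2\sigma)$, where $\sigma$ is the strong convexity constant of their reference function. Their $C_3$ is the largest Bregman divergence over a set of $\ell_1$-diameter at least $C_1/\alpha$, so $C_3\ge\sigma(C_1/\alpha)^2/8$. This gives the comparison made in the introduction.

Second, without a regularizer the minimax regret is
\[
\Theta\Big(\bar f\min\Big\{T,\sqrt{T\alpha\log(1+m/\alpha)}\Big\}\Big)=O\big(\bar f\sqrt{mT}\big).
\]
Once $\alpha$ exceeds $m$, further scarcity costs only a constant factor.

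Third, rewards and fairness interact. Take $\bar f=1$, $\lambda=1/m$, $\alpha=m^4$ and $T$ large. The regret is of order $\sqrt{mT}$ with rewards alone and $m\sqrt{T\log m}$ with fairness alone, but $m^{3/2}\sqrt T$ with both.

The proof of Theorem~\ref{thm:upper} follows the outline of \cite{BLM}: it bounds the reward by the dual function minus a complementary slackness term, and controls that term by online learning. The usual analysis of a barrier would lose a logarithmic factor. We avoid this by comparing the prices with a multiple of their own average. The resulting cost is paid by applying weak duality to the algorithm's own expected allocation.

\subsection{Adversarial Input}

Assume now that $r\ge0$. An algorithm is \emph{asymptotically $\beta$-competitive} if $\OPT-\beta\,\EE R(A)\le o(T)$ uniformly over input sequences. Let $v(\gamma)$ denote $V(0|P)$ for the point mass $P$ at $\gamma$.

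\begin{thm}\label{thm:adv}
On every input sequence, Algorithm~\ref{alg:main} satisfies
\[
R(A)\ge\sum_{t=1}^Tv(\gamma_t)-O(\sqrt T),
\]
where the constant depends on $m,\alpha,\bar f,\lambda$. In particular, suppose that $\beta\ge1$ and a supergradient $g$ of $r$ at $0$ satisfy, for all requests and actions,
\begin{equation}\label{eq:cond}
b(x)\le\beta\one\quad\text{and}\quad\beta\,r(b(x)/\beta)\ge r(0)+g^\top b(x).
\end{equation}
Then the algorithm is asymptotically $\beta$-competitive.
\end{thm}

Taking conjugates shows that \eqref{eq:cond} is the hypothesis of Theorem~2 of \cite{BLM}, so the ratios derived from that theorem carry over. The next result says exactly when a finite ratio is compatible with vanishing regret. Let $e_j$ be the $j$-th unit vector, and let $J=\{j:r(e_j/2)>0\}$.

\begin{thm}\label{thm:dichotomy}
Let $\bar f>0$, and allow all requests satisfying Assumption~\ref{ass:req}. The following are equivalent.
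\begin{enumerate}
\item[(i)] Some algorithm has regret $o(T)$ under every i.i.d.\ input and a finite asymptotic competitive ratio.
\item[(ii)] Either $r(0)>0$, or $r(a)=0$ whenever $a_j=0$ for all $j\in J$.
\item[(iii)] Algorithm~\ref{alg:main} has a finite asymptotic competitive ratio.
\end{enumerate}
\end{thm}

For max-min fairness with $m\ge2$ and $\lambda>0$, the set $J$ is empty and (ii) fails. This is the impossibility conjectured after Theorem~3 of \cite{BLM}, in the case where requests are only required to be bounded.

\section{Conclusion and Future Directions}

The rate \eqref{eq:rate} settles the worst-case regret of regularized online allocation up to constants, which we have not tried to optimize. Our lower bound does not cover $m\le2$ or $\alpha<2$. Some boundary condition is needed, since the regret is zero when $T=1$, or when $\alpha=1$ and $r=0$. It remains open to find the minimax rate of each individual regularizer, and the best competitive ratio when Theorem~\ref{thm:dichotomy} allows a finite one.

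\begin{thebibliography}{99}\small
\bibitem{AD} S.~Agrawal and N.~R. Devanur. Fast algorithms for online stochastic convex programming. \emph{SODA}, 2015.
\bibitem{AWY} S.~Agrawal, Z.~Wang and Y.~Ye. A dynamic near-optimal algorithm for online linear programming. \emph{Operations Research}, 2014.
\bibitem{AG} A.~Arlotto and I.~Gurvich. Uniformly bounded regret in the multisecretary problem. \emph{Stochastic Systems}, 2019.
\bibitem{BLM} S.~R. Balseiro, H.~Lu and V.~Mirrokni. Regularized online allocation problems: Fairness and beyond. \emph{Manufacturing \& Service Operations Management}, 2025. We refer throughout to arXiv:2007.00514, version of October 2021.
\bibitem{BLM23} S.~R. Balseiro, H.~Lu and V.~Mirrokni. The best of many worlds: Dual mirror descent for online allocation problems. \emph{Operations Research}, 2023.
\bibitem{BCL} S.~Bubeck, M.~B. Cohen and Y.~Li. Sparsity, variance and curvature in multi-armed bandits. \emph{ALT}, 2018.
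\bibitem{CSCM} E.~F. Chiefari, F.~E. Stradi, M.~Castiglioni and A.~Marchesi. Online resource allocation with general constraints. arXiv:2605.10519, 2026.
\bibitem{DJSW} N.~R. Devanur, K.~Jain, B.~Sivan and C.~A. Wilkens. Near optimal online algorithms and fast approximation algorithms for resource allocation problems. \emph{Journal of the ACM}, 2019.
\bibitem{EECC} K.~Eldowa, E.~Esposito, T.~Cesari and N.~Cesa-Bianchi. On the minimax regret for online learning with feedback graphs. \emph{NeurIPS}, 2023.
\bibitem{FLLST} D.~J. Foster, Z.~Li, T.~Lykouris, K.~Sridharan and \'E.~Tardos. Learning in games: Robustness of fast convergence. \emph{NeurIPS}, 2016.
\bibitem{GM} A.~Gupta and M.~Molinaro. How the experts algorithm can help solve LPs online. \emph{Mathematics of Operations Research}, 2016.
\bibitem{GR} V.~Gupta and A.~Radovanovi\'c. Interior-point-based online stochastic bin packing. \emph{Operations Research}, 2020.
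\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 1963.
\bibitem{KQ} Y.~Kanoria and P.~Qian. Blind dynamic resource allocation in closed networks via mirror backpressure. \emph{Management Science}, 2024.
\bibitem{KRTV} T.~Kesselheim, K.~Radke, A.~T\"onnis and B.~V\"ocking. Primal beats dual on online packing LPs in the random-order model. \emph{SIAM Journal on Computing}, 2018.
\bibitem{LZ} M.~Li and J.~Zhang. A first-order learning algorithm for online resource allocation with constant regret. arXiv:2609.05895, 2026.
\bibitem{MCTX} W.~Ma, Y.~Cao, D.~H.~K. Tsang and D.~Xia. Optimal regularized online allocation by adaptive re-solving. arXiv:2209.00399, 2022.
\bibitem{MOZ} V.~Mirrokni, S.~Oveis Gharan and M.~Zadimoghaddam. Simultaneous approximations for adversarial and stochastic online budgeted allocation. \emph{SODA}, 2012.
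\bibitem{Nesterov} Y.~Nesterov. Primal-dual subgradient methods for convex problems. \emph{Mathematical Programming}, 2009.
\bibitem{Zhang} J.~Zhang. Online resource allocation with continuous random consumption: Regret under degeneracy. arXiv:2607.02196, 2026.
\end{thebibliography}

\appendix

\section{Proofs in Section~\ref{sec:dual}}

\subsection{Proof of Lemma~\ref{lem:dual}}

\textbf{Part (i).} The set $\mathcal K(P)$ is convex, and mixing distributions gives the corresponding Minkowski combination of these sets. The objective defining $V$ is jointly concave in $(u,c,\zeta)$. Both concavity claims follow. The void policy gives $V(\one|P)\ge r(\one)-\lambda$, while $V(0|P)\le\bar f+r(\one)+\lambda$.

\textbf{Part (ii).} Let $\mu=\theta-p$, and let $(u,c)$ be feasible for $V(\zeta|P)$. Then
\[
\EE D(\mu|\gamma)\ge u-\mu^\top c+r(c+\zeta)+\mu^\top(c+\zeta)\ge u+r(c+\zeta)-\lambda\|\zeta\|_\infty+\theta^\top\zeta.
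\]

\textbf{Part (iii).} The average reward and consumption of a feasible allocation form a feasible point for $V(0|P)$. \qed

\section{Proofs in Section~\ref{sec:alg}}

\subsection{Proof of Lemma~\ref{lem:step}}

We argue by induction on $t$. We have $z_1=\one$ and $z_t\ge y_{t-1}$, so $z_t>0$. If $t\le t_1$, then $b_t=0$ and the claim holds. Let $t>t_1$, and drop the index $t$.

\textbf{One term of the barrier.} For $y>0$, let
\[
\varphi_i(y)=\max_{\vartheta\ge0}\{\tau_iH_i(\vartheta)-\vartheta y\}=-\tau_iw_i\log\big(1-\exp(-y/\tau_i)\big).
\]
The formula holds because both sides vanish at infinity and have derivative $-w_i/(\exp(y/\tau_i)-1)$. Suppose that $t>t_i$, so that $\delta_i=\alpha/\tau_i\le1/4$. Let $y=\tau_i\log(1+w_i/\vartheta)$, and let $0\le h\le\alpha$ satisfy $\vartheta h\le w_i\alpha$. Then
\[
u:=\frac{\vartheta}{w_i}\big(\exp(h/\tau_i)-1\big)\le\frac{\vartheta h}{w_i\tau_i}(1+\delta_i)\le\delta_i(1+\delta_i)<\frac12 .
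\]
Since $1-\exp(-(y-h)/\tau_i)=(1-u)(1-\exp(-y/\tau_i))$, we obtain $y-h>0$ and
\begin{equation}\label{eq:single}
\varphi_i(y-h)-\varphi_i(y)=-\tau_iw_i\log(1-u)\le\tau_iw_iu(1+u)\le(1+3\delta_i)\vartheta h.
\end{equation}

\textbf{Splitting the action.} Put $\xi=p^\top b\in[0,\lambda\alpha]$, and write $b=b^{(1)}+b^{(2)}$ with $b^{(1)}=b/(1+\xi)$ and $b^{(2)}=\xi b/(1+\xi)$. By \eqref{eq:key},
\[
\theta^\top b^{(1)}\le1=w_1\alpha,\qquad\theta^\top b^{(2)}\le\xi\le w_2\alpha.
\]
If $t\le t_2$, then $b^{(2)}=0$. Let $z_j^{(i)}=\tau_i\log(1+w_i/\theta_j)$, so that $z=z^{(1)}+z^{(2)}$ by \eqref{eq:price}. The previous paragraph gives $z_j^{(i)}>b_j^{(i)}$, and hence $z-b>0$.

The maximum in each $\varphi_i(z_j^{(i)})$ is attained at $\theta_j$, and a maximum of a sum is at most the sum of the maxima. Therefore
\[
\Phi(z)=\sum_{i,j}\varphi_i\big(z_j^{(i)}\big),\qquad\Phi(z-b)\le\sum_{i,j}\varphi_i\big(z_j^{(i)}-b_j^{(i)}\big).
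\]
Summing \eqref{eq:single} gives $\Phi(z-b)-\Phi(z)\le\theta^\top b+3\delta_1+3\delta_2\xi$. \qed

\section{Proofs in Section~\ref{sec:results}}

\subsection{Proof of Theorem~\ref{thm:upper}}

We keep the normalization $\max\{\bar f,\lambda\}=1$, and define
\[
\ell_i=\log(1+mw_i),\qquad\epsilon_t=\sum_i\ell_i(\tau_{i,t}-\tau_{i,t-1}),\qquad
\Gamma_t=\min\{t,\sqrt{tt_1}\}+\lambda\min\{t,\sqrt{tt_2}\}.
\]
Since $\psi\ge\log2$, we have $t_1\le34\psi(\alpha)$ and $t_2\le34\alpha\psi(1/\lambda)$. If $\bar f=1$, this gives $\Gamma_T\le6\cR_T$. If $\lambda=1$, the second term of $\Gamma_T$ dominates the first, and $\Gamma_T\le12\cR_T$. So it suffices to bound the regret by $O(\Gamma_T)$.

The ratio $\Gamma_t/\sqrt t$ is nondecreasing and $\Gamma_t\le2t$. From $t_1\ge32\alpha\ell_1$ and $\lambda t_2\ge32\alpha\ell_2$ we get $\sum_i\ell_i\tau_{i,t}\le\Gamma_t/8$. Each $\tau_{i,t}$ is concave in $t$ and vanishes at $0$, so $\epsilon_t\le\Gamma_t/(8t)$. Hence, for $t\le T$,
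\begin{equation}\label{eq:params}
\epsilon_t\le\min\Big\{\frac14,\frac{\Gamma_T}{8\sqrt{tT}}\Big\},\qquad
\sum_{t=1}^T\epsilon_t\le\frac{\Gamma_T}8,\qquad
\sum_{t=1}^T\frac{\Gamma_t}t\le2\Gamma_T .
\end{equation}
The first two steps below hold for every input sequence.

\paragraph{Step 1 (Primal performance).} We have $\sum_tb_t=\sum_ta_t-y_T$. By Assumption~\ref{ass:reg},
\[
R(A)\ge W:=\sum_{t=1}^T\big(f_t(x_t)+r(a_t)\big)-\lambda\|y_T\|_\infty .
\]
For $t>t_2$, the choice of $x_t$ and \eqref{eq:target} give
\[
f_t(x_t)+r(a_t)+\mu_t^\top(a_t-b_t)=D(\mu_t|\gamma_t).
\]
For $t\le t_2$ we have $\mu_t\ge0$. Thus $a_t=\one$ falls short of the second maximum in $D$ by at most $\lambda$. If also $t\le t_1$, the void action falls short of the first by at most $1$. The total shortfall is at most $\min\{T,t_1\}+\lambda\min\{T,t_2\}\le\Gamma_T$. Therefore
\begin{equation}\label{eq:primal}
W\ge\sum_tD(\mu_t|\gamma_t)-\Gamma_T-\sum_t\theta_t^\top(a_t-b_t)-\Big[\lambda\|y_T\|_\infty-\sum_tp_t^\top(a_t-b_t)\Big].
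\end{equation}

\paragraph{Step 2 (Complementary slackness).} We start with the subsidies. For $y\ge0$, the value $\Lambda_t(y)$ is nonincreasing in $t$ by the power mean inequality, and
\[
\max\{0,\lambda\|y\|_\infty-\lambda\tau_{2,t}\log m\}\le\Lambda_t(y)\le\lambda\|y\|_\infty .
\]
Let $t>t_2$. Convexity gives $\Lambda_t(z_t)\le\Lambda_t(y_{t-1})+p_t^\top a_t$. Using $\log x\le x-1$ and $\exp(-x)\le1-x+x^2/2$ for $x\ge0$, we get
\[
\Lambda_t(y_t)-\Lambda_t(z_t)=\lambda\tau_{2,t}\log\sum_j\frac{p_{t,j}}\lambda\exp(-b_{t,j}/\tau_{2,t})\le-(1-\delta_{2,t}/2)\,p_t^\top b_t .
\]
Since $\Lambda_{t_2}(y_{t_2})\le\lambda t_2$, summation gives, for every $n>t_2$,
\begin{equation}\label{eq:soft}
\Lambda_n(y_n)\le\lambda t_2+\sum_{t=t_2+1}^n\big[p_t^\top a_t-(1-\delta_{2,t}/2)\,p_t^\top b_t\big].
\end{equation}
The left side is nonnegative, $p_t^\top a_t\le\lambda$, and $\delta_{2,t}\le1/4$. So $\sum_{t\le n}p_t^\top b_t\le\frac87\lambda n$, and this holds trivially for $n\le t_2$ as well. The weights $\delta_{2,t}$ are nonincreasing, and $\delta_{1,t}+\lambda\delta_{2,t}=\Gamma_t/(4t)$. Summation by parts and \eqref{eq:params} yield
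\begin{equation}\label{eq:var}
\sum_{t=1}^T\big(\delta_{1,t}+\delta_{2,t}p_t^\top b_t\big)\le\frac87\sum_{t=1}^T\frac{\Gamma_t}{4t}\le\frac47\Gamma_T .
\end{equation}
If $T>t_2$, then $\lambda t_2\le\Gamma_T$. Also $\lambda\tau_{2,T}\log m\le\ell_2\tau_{2,T}\le\Gamma_T/8$, because $\lambda\le1$. By \eqref{eq:soft} and \eqref{eq:var}, the bracket in \eqref{eq:primal} is at most $(1+\frac18+\frac27)\Gamma_T$. If $T\le t_2$, it is at most $\lambda T\le\Gamma_T$.

We turn to the prices. Let $\Delta_t=\cH_t-\cH_{t-1}$, with $\cH_0=0$ and $\Phi_0(y_0)=0$. Then
\[
\Phi_t(z_t)=\cH_t(\theta_t)-\theta_t^\top(y_{t-1}+a_t)\le\Phi_{t-1}(y_{t-1})+\Delta_t(\theta_t)-\theta_t^\top a_t .
\]
Combining this with Lemma~\ref{lem:step} and \eqref{eq:var}, we find
\[
\sum_t\theta_t^\top(a_t-b_t)\le\sum_t\Delta_t(\theta_t)-\Phi_T(y_T)+\tfrac{12}7\Gamma_T .
\]
For any $\hat\theta\ge0$ we have $\Phi_T(y_T)\ge\sum_t\Delta_t(\hat\theta)-\hat\theta^\top y_T$. Substitution in \eqref{eq:primal} gives
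\begin{equation}\label{eq:path}
W\ge\sum_tD(\mu_t|\gamma_t)-\hat\theta^\top y_T-\sum_t\big[\Delta_t(\theta_t)-\Delta_t(\hat\theta)\big]-5\Gamma_T .
\end{equation}

\paragraph{Step 3 (Comparison with the algorithm's own allocation).} Suppose that the input is i.i.d.\ from a finitely supported $P$, or is a random ordering of a list with empirical distribution $P$. All random variables then take finitely many values, and each $\gamma_t$ has law $P$. Choose the deterministic vectors
\[
\hat\theta=\frac1{4T}\sum_t\EE\theta_t,\qquad\bar y=\frac{\EE y_T}T,\qquad\zeta_t=\frac{\bar y}4+\epsilon_t\one\in[0,\tfrac12]^m .
\]
Monotonicity and concavity of the logarithm give $\log(1+w_i/u)\le\ell_i\max\{1,1/(mu)\}$. Integrating,
\[
\Delta_t(\theta_t)-\Delta_t(\hat\theta)\le\epsilon_t\|\theta_t\|_1+\frac{\epsilon_t}m\sum_j\log^+\frac{\theta_{t,j}}{\hat\theta_j}.
\]
Fix $j$, and let $\chi_t=\EE\theta_{t,j}/\hat\theta_j$, so that $\sum_t\chi_t=4T$. Use $\log^+x\le2x^{1/3}$, \eqref{eq:params}, and the inequalities of Jensen and H\"older:
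\[
\sum_t\epsilon_t\,\EE\log^+\frac{\theta_{t,j}}{\hat\theta_j}
\le\frac{\Gamma_T}{4\sqrt T}\sum_tt^{-1/2}\chi_t^{1/3}
\le\frac{\Gamma_T}{4\sqrt T}\big(4T^{1/4}\big)^{2/3}(4T)^{1/3}=\Gamma_T .
\]
By our choices, $\hat\theta^\top\EE y_T+\sum_t\epsilon_t\EE\|\theta_t\|_1=\sum_t\EE\theta_t^\top\zeta_t$. Let $Q_t$ be the conditional law of $\gamma_t$ given the past. The vectors $\theta_t$ and $p_t$ depend only on the past, so \eqref{eq:path} and Lemma~\ref{lem:dual}(ii) give
\begin{equation}\label{eq:exp}
\EE W\ge\sum_t\EE\big[D(\mu_t|\gamma_t)-\theta_t^\top\zeta_t\big]-6\Gamma_T\ge\sum_t\EE V(\zeta_t|Q_t)-6\Gamma_T .
\end{equation}

The pair $(u,c)=\frac1T\sum_t\EE(f_t(x_t),b_t)$ belongs to $\mathcal K(P)$, and $c+\bar y=\frac1T\sum_t\EE a_t\le\one$. Jensen's inequality therefore gives $V(\bar y|P)\ge\EE W/T$. The point $\zeta_t$ is a convex combination of $0$, $\bar y$ and $\one$, with weights $\frac34-\epsilon_t$, $\frac14$ and $\epsilon_t$. By Lemma~\ref{lem:dual}(i) and \eqref{eq:params},
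\begin{equation}\label{eq:self}
\sum_tV(\zeta_t|P)\ge\tfrac34TV(0|P)+\tfrac14\EE W-\tfrac38\Gamma_T .
\end{equation}
In the i.i.d.\ case $Q_t=P$. Then \eqref{eq:exp} and \eqref{eq:self} imply
\begin{equation}\label{eq:iid}
\EE R(A)\ge\EE W\ge TV(0|P)-9\Gamma_T .
\end{equation}

\paragraph{Step 4 (Random order).} Let $Q$ be the empirical distribution of a uniformly random $n$-element subset of the list. We claim that
\begin{equation}\label{eq:sample}
\EE V(\zeta|Q)\ge V(\zeta|P)-13\Gamma_n/n\qquad\text{for all }\zeta\in[0,\tfrac12]^m .
\end{equation}
Consider the instance with per-period budgets $\one-\zeta$ and regularizer $r(\cdot+\zeta)$. After normalization, it has scarcity at most $2\alpha$ and Lipschitz constant at most $\lambda$. Its fluid value is $V(\zeta|\cdot)+\lambda\|\zeta\|_\infty$. Doubling $\alpha$ at most doubles $t_1$ and $t_2$. Apply \eqref{eq:iid} and Lemma~\ref{lem:dual}(iii) to this instance with horizon $n$. They show that the empirical distribution $\hat Q$ of $n$ draws with replacement satisfies
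\[
\EE V(\zeta|\hat Q)\ge V(\zeta|P)-9\sqrt2\,\Gamma_n/n .
\]

To pass to sampling without replacement we use a comparison going back to \cite{Hoeffding}. Extend the set of distinct indices drawn to an $n$-element set, uniformly at random. By symmetry this set is uniformly distributed, and its empirical distribution $Q$ satisfies $\EE[\hat Q\mid\text{the set}]=Q$. Concavity of $V(\zeta|\cdot)$ gives $\EE V(\zeta|Q)\ge\EE V(\zeta|\hat Q)$, which proves \eqref{eq:sample}.

In the random-order model, $Q_t$ is the empirical distribution of the $T-t+1$ unseen requests. By \eqref{eq:sample} and \eqref{eq:params}, replacing each $Q_t$ by $P$ in \eqref{eq:exp} costs at most $26\Gamma_T$. Together with \eqref{eq:self}, this gives
\begin{equation}\label{eq:ro}
\EE R(A)\ge TV(0|P)-44\Gamma_T\ge\OPT-44\Gamma_T .
\end{equation}
For i.i.d.\ input from an arbitrary distribution, condition on the unordered list of requests and apply \eqref{eq:ro}. \qed

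\subsection{Proof of Corollary~\ref{cor:free}}

It suffices to treat random order. Epoch $k\ge0$ consists of the periods $2^k\le t<2^{k+1}$. In epoch $0$, take the void action, which loses $O(\bar f+\lambda)=O(\cR_1)$ against the fluid value. At the start of each later epoch, let $\hat f$ and $\hat\alpha\ge1$ be the smallest bounds valid for all requests seen so far. Run a fresh copy of Algorithm~\ref{alg:main} with these bounds, taking void actions if $\hat f=\lambda=0$. Replace any request that violates the bounds by one that has only the void action, with reward zero. Each copy respects its proportional budget at all times, so the allocation is feasible.

Let epoch $k$ contain $n\le2^k$ of the $T$ periods. Let $Q$ be its empirical distribution, and let $\nu$ be the fraction of its requests that are replaced. By exchangeability, a request exceeds all of the first $2^k-1$ in a given bound with probability at most $2^{-k}$. Hence $\EE\nu\le2/2^k$. Replacement lowers $V(0|Q)$ by at most $\bar f\nu+\lambda\min\{1,\alpha\nu\}$. Over the epoch, its expected cost is at most $2\bar f+\lambda\min\{n,2\alpha\}=O(\cR_n)$.

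Given the earlier epochs and the set of requests in this one, their order is uniform. The rate \eqref{eq:rate} is nondecreasing in $\bar f$ and $\alpha$. So \eqref{eq:ro}, and then \eqref{eq:sample} with $\zeta=0$, show that the expected regularized reward of the epoch is at least $nV(0|P)-O(\cR_n)$. By concavity of $r$, the total regularized reward is at least the sum over epochs. Finally, $\sum_{2^k\le T}\cR_{2^k}=O(\cR_T)$, because $\cR_n/\sqrt n$ is nondecreasing. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We give one instance for each term of \eqref{eq:rate} and use the harder of the two. No normalization of $\bar f$ and $\lambda$ is assumed here.

\paragraph{Step 1 (The instances).} Fix integers $k,d\ge1$ with $k2^d\le m-1$, a size $0<s\le\alpha-1$, a price $\pi>0$, and probabilities $q,\phi$. Index $k2^d$ resources by pairs $(g,\omega)\in[k]\times\{-1,1\}^d$, and call $g$ the \emph{group} of the resource. The remaining resources, of which there is at least one, are called \emph{ledgers}.

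Every request offers an amount $h_g\in[0,1]$ of \emph{filler} for each group $g$. This consumes $h_g$ of every resource in the group and is worth $\pi h_g$. With probability $q$, the request also contains a \emph{job} with a uniform label $(g,i)\in[k]\times[d]$. With probability $\phi$ the job is \emph{flexible}, and the decision maker chooses its direction $u\in[-1,1]$. Otherwise it is \emph{rigid}, and its direction is a uniform sign $u$. A job may be rejected. If accepted, it consumes $s(1+u\omega_i)/2$ of each resource $(g,\omega)$ and is worth $2\pi s$.

Worth is paid in one of two ways.
\begin{itemize}
\item \emph{Scheme I.} All worth is paid as reward. Ledgers are never consumed, so the regularizer is zero. We require $k\pi+2\pi s\le\bar f$.
\item \emph{Scheme II.} We set $\pi=\lambda/2$ and require $k\le\kappa$. An accepted job earns no reward but consumes $s$ of every ledger. If $\bar f\ge\lambda$, filler is paid as reward. Otherwise $k=1$, and filler earns no reward but consumes $h_1/2$ of every ledger.
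\end{itemize}
Assumption~\ref{ass:req} holds in both schemes. In both, the regularized reward of an allocation is at most its total worth, with equality if no resource is consumed less than the ledgers.

\paragraph{Step 2 (A pathwise bound).} Let $N_g$ count the jobs of group $g$. For each label $(g,i)$, let $S_{gi}$ be the sum of the rigid directions and $K_{gi}$ the number of flexible jobs. Let $U_{gi}$ be the sum of the directions that the algorithm gives to the flexible jobs, counting $0$ for a rejected one. If all jobs were accepted, the largest job load in group $g$ would be
\[
L_g=\frac s2\Big(N_g+\sum_i|S_{gi}+U_{gi}|\Big).
\]
A rejection loses worth $2\pi s$ and makes room for filler worth at most $\pi s$. So the algorithm collects worth at most $2\pi sN_g+\pi(T-L_g)$ in group $g$.

Let $\cG_g$ be the event $\{sN_g\le T\}$ in Scheme I, and the event $\{s\sum_{g'}N_{g'}\le T/4\}$ in Scheme II. On $\cG_g$, a hindsight solution can accept all jobs of the group, reduce each $|S_{gi}+U_{gi}|$ to $(|S_{gi}|-K_{gi})^+$, and fill the most loaded resource to capacity with filler. In Scheme II this consumes at least $3T/4$ of every group resource and at most $T/4+T/2$ of every ledger. It is thus feasible and earns its full worth. Where $\cG_g$ fails, the hindsight solution copies the algorithm; in Scheme I this can be done group by group. Hence
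\begin{equation}\label{eq:lbpath}
\OPT-R(A)\ge\frac{\pi s}2\sum_{g,i}\ind_{\cG_g}X_{gi},\qquad X_{gi}=|S_{gi}+U_{gi}|-(|S_{gi}|-K_{gi})^+\ge0 .
\end{equation}
Fix a label and drop its indices. We have $X=K+U$ if $S\ge K$, and $X=K-U$ if $S\le-K$. Summing over the periods $t$ with a flexible job of this label, and writing $u_t$ for its direction, we get
\begin{equation}\label{eq:flex}
X\ge\sum_t\big[(1+u_t)\ind\{S\ge K\}+(1-u_t)\ind\{S\le-K\}\big].
\end{equation}

\paragraph{Step 3 (The cost of a flexible job).} Let $c_0$ be half the probability that a standard normal variable exceeds $4$, and let $\delta=c_0/40$. Put $n=qT/(kd)$, and suppose that
\begin{equation}\label{eq:lbparams}
n\ge\delta^{-2},\qquad\phi=\delta/\sqrt n,\qquad sq/k=\delta\ \text{in Scheme I},\qquad sq=\delta\ \text{in Scheme II}.
\end{equation}
Condition on a flexible job with the fixed label arriving in a period $t\le T/2$. Write $S=S'+S''$ for the contributions before and after $t$. Since $\EE S'^2\le n/2$, we have $\PP(|S'|\le\sqrt n)\ge1/2$.

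The variable $S''$ is independent of $(S',u_t)$. It is a sum of i.i.d.\ symmetric variables in $\{-1,0,1\}$, with total variance $\sigma^2\ge n/4$. By the Berry--Esseen theorem, the distribution function of $S''/\sigma$ is within $1/\sigma\le2\delta$ of the standard normal one. So both $\PP(S''\ge2\sqrt n)$ and $\PP(S''\le-2\sqrt n)$ are at least $c_0$. The disjoint events $E_\pm=\{|S'|\le\sqrt n,\ \pm S''\ge2\sqrt n\}$ thus satisfy
\[
\EE\big[(1+u_t)\ind_{E_+}+(1-u_t)\ind_{E_-}\big]\ge c_0 .
\]
On $E_\pm$ we have $\pm S\ge K$, unless $K>\sqrt n$.

Under the same conditioning, $\EE K\le1+\delta\sqrt n\le2\delta\sqrt n$. The total job size appearing in the definition of $\cG_g$ has mean at most $2\delta T$. Markov's inequality gives $\PP(K>\sqrt n)\le2\delta$ and $\PP(\cG_g^c)\le8\delta$. So the summand in \eqref{eq:flex}, multiplied by $\ind_{\cG_g}$, has conditional mean at least $c_0-20\delta=c_0/2$.

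The expected number of flexible jobs with this label in periods $t\le T/2$ is at least $\phi n/3=\delta\sqrt n/3$. Summing over the $kd$ labels in \eqref{eq:lbpath} gives
\begin{equation}\label{eq:lb}
\EE[\OPT-R(A)]\ge\frac{c_0\delta}{12}\,\pi s\sqrt{qTkd}.
\end{equation}

\paragraph{Step 4 (Choice of parameters).} For real $x,B\ge1$, let
\[
k=\big\lfloor\min\{x,B,(m-1)/2\}\big\rfloor,\qquad d=\big\lfloor\min\{B/k,\log_2((m-1)/k)\}\big\rfloor .
\]
Then $k,d\ge1$, $k\le x$, $k2^d\le m-1$ and $kd\le B$. We claim that $kd\ge\frac18\min\{B,\psi(x)\}$. If $k=\lfloor B\rfloor$ or $d=\lfloor B/k\rfloor$, then $kd\ge B/2$. If $k=\lfloor(m-1)/2\rfloor$, then $kd\ge m/4\ge\psi(x)/4$. Otherwise $k\ge x/2$ and $y:=(m-1)/x\ge2$. In this case $1+m/x\le y+2\le y^2$, so $d\ge\frac12\log_2y\ge\frac14\log(1+m/x)$. This proves the claim.

Suppose first that $T\ge\delta^{-3}$. We take $B=\delta^2qT$, so that $kd\le B$ gives $n\ge\delta^{-2}$, and we set $\phi$ by \eqref{eq:lbparams}.

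If $\bar f>0$, use Scheme I with $x=\alpha/2$, $q=\delta$, $s=k$ and $\pi=\bar f/(3k)$. Since $\psi(\alpha/2)\ge\psi(\alpha)/2$, the bound \eqref{eq:lb} is
\[
\Omega\big(\bar f\sqrt{Tkd}\big)=\Omega\Big(\bar f\min\big\{T,\sqrt{T\psi(\alpha)}\big\}\Big).
\]
If $\lambda>0$, use Scheme II with $x=\kappa$, $s=\min\{\alpha/2,\delta^3T\}$ and $q=\delta/s$. Here $B=\delta^3T/s\ge1$. Since $\psi(\kappa)\ge\log2$, we have $skd=\Omega(\min\{T,\alpha\psi(\kappa)\})$. The bound \eqref{eq:lb} is then
\[
\Omega\big(\lambda\sqrt{Tskd}\big)=\Omega\Big(\lambda\min\big\{T,\sqrt{T\alpha\psi(\kappa)}\big\}\Big).
\]

Finally, let $2\le T<\delta^{-3}$. Take $k=d=1$, $s=1/4$ and $q=\phi=1/2$, with $\pi=\bar f/2$ in Scheme I. With probability at least a universal constant, the only jobs are a flexible one in period $1$ and a rigid one in period $2$. Then $\cG_1$ holds, and $X$ has conditional mean $1$. By \eqref{eq:lbpath}, one of the two schemes has regret $\Omega(\max\{\bar f,\lambda\})$. This is $\Omega(\cR_T)$, because $T$ is bounded. \qed

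\subsection{Proof of Theorem~\ref{thm:adv}}

Normalize $\max\{\bar f,\lambda\}=1$, and apply \eqref{eq:path} with $\hat\theta=0$. We have $H_i(\vartheta)\le H_i(1/m)+\ell_i\vartheta$ and
\[
mH_i(1/m)=\int_0^1\log(1+mw_i/u)\,du\le\ell_i+1.
\]
Hence
\[
\sum_t\Delta_t(\theta_t)\le\sum_t\epsilon_t(\|\theta_t\|_1+1)+\tau_{1,T}+\tau_{2,T}.
\]
Lemma~\ref{lem:dual}, applied to the point mass at $\gamma_t$ with $\zeta=\epsilon_t\one$, gives $D(\mu_t|\gamma_t)\ge v(\gamma_t)-3\epsilon_t+\epsilon_t\|\theta_t\|_1$. Therefore
\[
R(A)\ge\sum_tv(\gamma_t)-6\Gamma_T-\tau_{1,T}-\tau_{2,T}=\sum_tv(\gamma_t)-O(\sqrt T).
\]

Under \eqref{eq:cond}, play an action $x$ with probability $1/\beta$ and the void action otherwise. This shows that $\beta v(\gamma)\ge f(x)+r(0)+g^\top b(x)$. Sum over the actions of any feasible allocation and use $r(a)\le r(0)+g^\top a$. We obtain $\OPT\le\beta\sum_tv(\gamma_t)$. \qed

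\subsection{Proof of Theorem~\ref{thm:dichotomy}}

Theorem~\ref{thm:upper} shows that (iii) implies (i).

\textbf{(ii) implies (iii).} By Theorem~\ref{thm:adv}, it suffices to bound $\OPT$ by a constant multiple of $\sum_tv(\gamma_t)$. Since $r\ge0$, we always have $v(\gamma)\ge f(x)/\alpha$ and $v(\gamma)\ge r(0)$. This settles the case $r(0)>0$, with constant $\alpha+\max r/r(0)$, and the case $r=0$.

In the remaining case $J$ is nonempty, and $r(a)\le\lambda\max_{j\in J}a_j$ by (ii) and Lipschitz continuity. Let $\eta=\min_{j\in J}r(e_j/2)>0$. For each $j\in J$, the point $b(x)/(4\alpha)$ is a convex combination of $e_j/2$, with weight $b_j(x)/(2\alpha)$, and another point of $[0,1]^m$. Playing $x$ with probability $1/(4\alpha)$ therefore gives
\[
v(\gamma)\ge\frac{f(x)}{4\alpha}+\frac\eta{2\alpha}\max_{j\in J}b_j(x).
\]
It follows that $\OPT\le\max\{4\alpha,2\alpha\lambda/\eta\}\sum_tv(\gamma_t)$.

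\textbf{(i) implies (ii).} Suppose that (ii) fails. Then $r(0)=0$, and $r(a)>0$ for some $a$ supported outside $J$. Choose such an $a$ with minimal support $I$, and fix $j\in I$. Since $r$ is concave and nonnegative and $r(e_j/2)=0$, it vanishes on the $j$-th axis. By minimality, it also vanishes on all vectors supported in $I\setminus\{j\}$.

Fix $0<\varepsilon\le\bar f$. Besides a void action with reward zero, let request $\gamma$ offer two actions. One earns $\varepsilon$ and consumes nothing. The other earns nothing and consumes $a_je_j$. Let request $\gamma'$ have no rewards, and let its only non-void action consume $a-a_je_j$.

On the constant input $\gamma$, the regularizer is always zero and $\OPT=\varepsilon T$. So an algorithm with regret $o(T)$ consumes $o(T)$ of resource $j$ in expectation. Now take $T$ even, and present $T/2$ copies of $\gamma$ followed by $T/2$ copies of $\gamma'$. The algorithm behaves as before in the first half, and cannot consume resource $j$ in the second. By Lipschitz continuity it earns at most $\varepsilon T/2+o(T)$ in expectation, whereas $\OPT\ge Tr(a/2)\ge Tr(a)/2$. Its competitive ratio is thus at least $r(a)/\varepsilon$ for every $\varepsilon$, contradicting (i). \qed

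\end{document}
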